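\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[authoryear,round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\imp}{\trianglerighteq}

\title{Farsighted Stable Sets in Job Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A labor market with complementary workers, or with preferences over colleagues, may have no stable outcome. We ask whether it must have a farsighted stable set in the sense of Ray and Vohra (2015). The answer is yes for every market with a smallest unit of money, and for generic markets when money is perfectly divisible. Neither result limits complementarities or peer effects, and neither depends on how a team regroups after a worker quits. In generic markets the set is a no-poaching convention: each worker earns the same small rent wherever she is employed, and firms exhaust their gains from trading workers. No coalition can profit by diverting the negotiations that lead to this set.
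\end{abstract}

\setstretch{1.2}

\section{Introduction}

In the job matching model of \citet{KC82}, firms hire teams of workers and bargain with them over wages. An outcome is stable if no firm can assemble a team and make everyone involved better off. Stable outcomes are guaranteed when workers are gross substitutes and do not care who their colleagues are. Without these assumptions, three workers suffice for a market in which every outcome is blocked.

One response, due to \citet{vNM44}, is to look for a stable \emph{set} of outcomes and to disregard objections that lead outside it. \citet{Har74} added that agents should judge a move by where it eventually leads. \citet{RV15} gave this idea its current form, the \emph{farsighted stable set}, by requiring that a coalition cannot dictate the payoffs of outsiders. They proved existence for games with a separable allocation, which is a special kind of core allocation, and for a class of simple games. They left existence in other transferable-utility games open. For job matching, \citet{KM26} recently showed that a myopic stable set exists generically, and they proposed the farsighted counterpart as a direction for further research.

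We prove that farsighted stable sets exist in job matching markets. If money has a smallest unit, they exist in every market. If money is perfectly divisible, they exist whenever no firm is exactly indifferent between two profitable teams, and under a weaker condition as well. The results allow any number of firms and workers and any pattern of complementarities and peer effects.

The sets we construct resemble no-poaching agreements. Each worker receives a small rent that does not depend on her employer or her colleagues. A rival can offer her more today, but she foresees that the offer will be renegotiated down to the same rent, so she stays. A team therefore breaks up only when its firm wants it to. What remains is a trading problem among firms, and this problem has no cycles.

The technical obstacle is that farsighted dominance is neither transitive nor acyclic. Two divisions of the same team's surplus can even dominate each other. We isolate a class of outcomes on which dominance is acyclic, and show that the stable set of this class also dominates every outcome outside the class. The rents must be positive, because a worker with nothing to gain takes no part in a move. They must also be small, because a firm that underpays its workers must still be willing to give them up for a better team.

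Two questions stay open. With divisible money, we do not cover markets whose ties violate Assumption~\ref{as:ties}. Our arguments also use the fact that each team has exactly one firm, so they do not address arbitrary transferable-utility games.

\paragraph{Related Literature.}
Myopic stable sets of imputations can fail to exist \citep{Luc68}, although they exist in one-to-one assignment games \citep{NR13}. The closest paper on job matching is \citet{KM26}. They show that when the efficient matching is unique, the individually rational divisions of its surplus form a myopic stable set, and that existence can fail with ties. We follow them in ruling out transfers across firms. Proposition~\ref{pr:ineff} shows that no set of efficient outcomes can play the same role in general once agents are farsighted.

Farsighted dominance was formalized by \citet{Chwe94}. \citet{BDS08} study it in transferable-utility games where a coalition may also reset outsiders' payoffs, which is the power that \citet{RV15} remove. In matching without transfers, \citet{MVV11} identify farsighted stable sets with single stable matchings under substitutability, and \citet{KKW11} show that roommate markets may have none. \citet{DV17} and \citet{RV19} ask in addition that moves be optimal. \citet{DVa20} prove existence in finite games for a related history-dependent solution, which need not be a farsighted stable set.

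We borrow two devices. Fixing the payoffs of some players is the idea behind the discriminatory stable sets of \citet{vNM44}, which \citet{RV15} adapt to simple games. Holding workers to their outside options while firms refrain from poaching is the device of \citet{LWZ23}. They sustain such outcomes in a repeated market, with teams chosen by random serial dictatorship, by punishing patient firms. Our market meets once, and poaching fails because the worker declines the offer.

\paragraph{An Example.}
There are three firms and three workers, as in Example~1 of \citet{KM26}. Firm $f_j$ can operate only with the two workers other than $w_j$. Let the surpluses of $f_1,f_2,f_3$ be $12$, $10$ and $8$. At most one firm operates. A stable outcome would have to be efficient, so $f_1$ would operate. To deter the other firms it would have to pay $10$ to $w_3$ and $8$ to $w_2$, which it cannot afford. Hence no outcome is stable.

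Let $x^j$ be the outcome in which $f_j$ operates and each of its workers receives $1$. None of $x^1,x^2,x^3$ dominates another. The operating firm would lose its profit, and its workers would end up with at most $1$, so nobody is willing to break up the team. Now take an outcome in which $f_j$ operates on other terms. Some member of its team receives less than in $x^j$. That member walks out, the team collapses, and all three members gain by signing on the terms of $x^j$. The outcome in which no firm operates is dominated too. Thus $\{x^1,x^2,x^3\}$ is a farsighted stable set.

Equal rents across employers matter here. Suppose instead that each firm had a single fixed contract, with positive payoffs, and that $w_{j+2}$ earned more at $f_{j+1}$ than at $f_j$ (indices modulo $3$). The three outcomes would then form a one-way cycle of length three, and no stable set would exist.

\section{Model}

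\paragraph{Players.}
There is a finite set $F$ of firms and a finite set $W$ of workers. Utility is quasilinear, and an unmatched agent receives $0$. When firm $f$ employs the team $S\subseteq W$, they generate the \emph{surplus} $s_f(S)\in\mathbb R$, where $s_f(\emptyset)=0$. The surplus is the firm's revenue plus the value that each member of $S$ attaches to working for $f$ with those colleagues. The functions $s_f$ are arbitrary. A team that violates a hiring constraint can be given negative surplus.

\paragraph{Outcomes.}
A \emph{contract} is a triple $c=(f,S,u)$ with $s_f(S)>0$, where $u$ gives nonnegative payoffs summing to $s_f(S)$ to the \emph{members} $\{f\}\cup S$. We identify a team of zero surplus with being unmatched. A contract is \emph{positive} if all its members have positive payoffs.

An \emph{outcome} $x$ is a set of contracts with pairwise disjoint sets of members. We write $x_i$ for the payoff of agent $i$ and $\mu_x(f)$ for the team of firm $f$. An outcome is \emph{stable} if $x_f+\sum_{w\in S}x_w\ge s_f(S)$ for all $f$ and $S$.

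An \emph{assignment} $\mu$ gives the firms pairwise disjoint teams, each of which is empty or has positive surplus. It is \emph{efficient} if it maximizes $\sum_f s_f(\mu(f))$.

Money is \emph{divisible} if payoffs may be any nonnegative reals. It is \emph{indivisible} if all surpluses are integers and only contracts with integer payoffs are allowed. Except in Proposition~\ref{pr:integer} and its proof, we take money to be divisible.

\paragraph{Moves.}
A \emph{default rule} $\rho$ describes what happens to a team when some of its workers quit. For each contract $c=(f,S,u)$ and nonempty $D\subseteq S$, the \emph{remnant} $\rho(c,D)$ is either nothing or a contract $(f,S',u')$ with $S'\subseteq S\setminus D$. The rule is otherwise unrestricted. For instance, the remaining workers might keep their payoffs whenever the firm can afford them. Under the \emph{dissolution rule} there is never a remnant, as in the $\gamma$ model of \citet{HK83}.

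A \emph{move} is a pair $(T,z)$, where $T\subseteq F\cup W$ is nonempty and $z$ is a possibly empty outcome involving only agents in $T$. The move turns $x$ into the outcome that consists of
\begin{enumerate}
\item[(i)] the contracts of $z$;
\item[(ii)] the contracts of $x$ with no member in $T$; and
\item[(iii)] the remnants $\rho(c,S\cap T)$ of the contracts $c=(f,S,u)\in x$ with $f\notin T$ and $S\cap T\ne\emptyset$.
\end{enumerate}
A coalition can thus sign any contracts among its own members, and it cannot affect a team that it does not touch. These are the sovereignty conditions of \citet{RV15}. We say that agent $i$ \emph{leaves} if the move is $(\{i\},\emptyset)$. When a firm leaves, all its workers become unmatched.

\paragraph{Farsighted Stability.}
Agents compare the current outcome with the one at which negotiations end.

\begin{definition}\label{df:fss}
Outcome $y$ \emph{dominates} $x$, written $y\succ x$, if there are outcomes $x=x^0,x^1,\dots,x^m=y$, with $m\ge1$, such that each $x^k$ results from $x^{k-1}$ by a move $(T^k,z^k)$ and
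\[
y_i>x^{k-1}_i\qquad\text{for all }i\in T^k .
\]
A set $V$ of outcomes is a \emph{farsighted stable set} if no outcome in $V$ dominates another outcome in $V$ (internal stability), and every outcome outside $V$ is dominated by an outcome in $V$ (external stability).
\end{definition}

We call such a sequence of moves a \emph{chain}. As in \citet{RV15}, every mover must gain strictly.

\section{Results}

\paragraph{Fixed Rents.}
For a vector $r\in\mathbb R^W$, write $r(S)=\sum_{w\in S}r_w$. With divisible money we impose one condition, which concerns exact ties only.

\begin{assumption}\label{as:ties}
There is a strictly positive $r\in\mathbb R^W$ such that, for all $f$, $S$ and $S'$,
\begin{equation}\label{eq:ties}
s_f(S)=s_f(S')>0\quad\Longrightarrow\quad r(S)=r(S').
\end{equation}
\end{assumption}

A market has \emph{no ties} if $s_f(S)=s_f(S')>0$ implies $S=S'$. Such markets satisfy Assumption~\ref{as:ties}, and they include all markets outside a finite union of hyperplanes. The assumption also holds if ties occur only between teams of equal size, or only between teams with the same total of positive skill levels.

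Fix $\Delta>0$ such that $s_f(S)>s_f(S')$ implies $s_f(S)\ge s_f(S')+\Delta$. Call $r$ a \emph{rent vector} if it is strictly positive, satisfies \eqref{eq:ties}, and has $r(W)<\Delta$. Under Assumption~\ref{as:ties}, a rent vector can be obtained by scaling. Every rent vector satisfies
\begin{equation}\label{eq:gap}
s_f(S)>s_f(S')\quad\Longrightarrow\quad s_f(S)-r(S)>s_f(S').
\end{equation}
A firm therefore prefers a better team at these rents to a worse team on any terms.

For an assignment $\mu$, let $x^r(\mu)$ be the outcome with these teams in which each employed worker $w$ receives $r_w$ and each firm $f$ receives $s_f(\mu(f))-r(\mu(f))$. Taking $S'=\emptyset$ in \eqref{eq:gap} shows that all its contracts are positive.

\paragraph{No-Poaching Convention.}
We next describe the assignments at which firms have nothing left to trade.

\begin{definition}\label{df:settled}
For assignments $\nu$ and $\mu$, write $\nu\imp\mu$ if every firm $f$ has either $\nu(f)=\mu(f)$ or $s_f(\nu(f))>s_f(\mu(f))$. An assignment $\mu$ is \emph{settled} if $\nu\imp\mu$ implies $\nu=\mu$. The \emph{no-poaching convention} with rent vector $r$ is
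\[
V_r=\{x^r(\mu):\mu\text{ is settled}\}.
\]
\end{definition}

The relation $\imp$ is a partial order on a finite set, so for every $\mu$ there is a settled $\nu\imp\mu$. Efficient assignments are settled. So is any assignment obtained by letting firms pick a best available team one at a time, since the first firm whose team changes cannot gain. In a market with no ties, the settled assignments are exactly those that are Pareto efficient for the firms, with teams ranked by surplus.

\begin{proposition}\label{pr:main}
Suppose Assumption~\ref{as:ties} holds. For every rent vector $r$ and every default rule, $V_r$ is a farsighted stable set.
\end{proposition}

For internal stability, note that an employed worker already earns the most that $V_r$ ever gives her. A chain between two outcomes of $V_r$ can therefore break a contract only if the firm gains, and a settled assignment admits no such change.

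For external stability, start from any outcome $x$ and choose a settled $\nu\imp\mu_x$. A firm whose team is to change is willing to leave, by \eqref{eq:gap}. A firm whose team is to stay may be underpaying, and then it does not want to move. But in that case one of its workers is willing to quit. Whatever remnant she leaves behind has a lower surplus, and so the firm becomes willing to renegotiate.

\paragraph{Indivisible Money.}
Assumption~\ref{as:ties} guards against the following problem. If two teams have the same surplus but different total rents, a firm would switch to the cheaper one. Yet a firm that employs the other team at nearly zero rents would not switch. When money has a smallest unit, no positive payoff undercuts a rent of one unit, and the assumption can be dropped.

\begin{proposition}\label{pr:integer}
If money is indivisible, every market has a farsighted stable set under every default rule.
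\end{proposition}

The new difficulty comes from contracts in which somebody receives nothing. No chain that signs such a contract can end with it in place, so we cannot always replace it by a version with standard rents. We therefore keep all these contracts, and require only that positive contracts pay each worker one unit. Among the resulting outcomes, dominance either shrinks the set of agents in non-positive contracts, or keeps that set fixed and raises total profit. It is thus acyclic, and a stable set of this class can be built by induction. The last step shows that overpaying workers never protects an outcome from domination.

\paragraph{Maximality.}
Definition~\ref{df:fss} requires that movers gain, but not that they choose their best move. \citet{RV19} address this objection by embedding a stable set in a negotiation process from which no coalition wants to depart. We use the following form of their condition, which asks for strict gains at every history.

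A \emph{history} $h$ is an initial outcome followed by finitely many moves. A \emph{process} prescribes, at each history, either a move or that negotiations stop.

\begin{definition}\label{df:max}
A farsighted stable set $V$ is \emph{absolutely maximal} if there is a process with the following properties at every history $h$.
\begin{enumerate}
\item[(i)] The process stops at $h$ if and only if the current outcome is in $V$. Continued from $h$, it stops after finitely many moves, at an outcome $\tau(h)$.
\item[(ii)] Every agent in the prescribed move strictly prefers $\tau(h)$ to the current outcome.
\item[(iii)] There is no move $(T,z)$, leading to a history $h'$, such that all members of $T$ strictly prefer $\tau(h')$ to $\tau(h)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:max}
In a market with no ties, $V_r$ is absolutely maximal for every rent vector $r$ and every default rule.
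\end{proposition}

The process keeps a target in $V_r$. A worker who is employed in the target cannot gain from any other target, so she joins no deviation. The remaining coalitions can only shrink existing teams or hire workers whom no firm needs. We choose the target so that it stays within reach after any such move. In particular, no punishments are required.

\paragraph{Efficiency.}
The convention $V_r$ contains an efficient outcome, but it may contain inefficient ones too. This cannot be avoided by choosing a different set.

\begin{proposition}\label{pr:ineff}
Suppose there is no stable outcome. Under the dissolution rule, every farsighted stable set contains outcomes with different assignments. If the efficient assignment is unique, every farsighted stable set therefore contains an inefficient outcome.
\end{proposition}

In the example of the introduction, give every other nonempty team a negative surplus. Dissolution is then the only possible default rule, and the hypotheses of Proposition~\ref{pr:ineff} hold in all nearby markets. On this open set of markets, the efficient outcomes form a myopic stable set by Theorem~1 of \citet{KM26}, while every farsighted stable set allows a less productive firm to operate.

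\appendix
\section{Appendix}

\subsection{Intermediate Results}

The first two lemmas hold whether money is divisible or indivisible.

\begin{lemma}\label{le:break}
If $y\succ x$, every contract in $x\setminus y$ has a member $i$ with $y_i>x_i$.
\end{lemma}

\begin{proof}
Fix a chain. A contract stays in force until one of its members moves, so some move involves a member $i$ of the given contract. Take the first such move. Just before it, $i$ still receives $x_i$. Hence $y_i>x_i$.
\end{proof}

\begin{lemma}\label{le:movers}
Fix a chain by which $y$ dominates $x$, and let $A=\bigcup_kT^k$. Every agent in $A$ is matched in $y$. Moreover, every contract of $y$ is of one of two kinds:
\begin{enumerate}
\item[(a)] all its members are in $A$, and it is positive; or
\item[(b)] none of its members is in $A$, and they all belong to a single contract of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
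Payoffs are nonnegative, so $y_i>0$ for every $i\in A$. This gives the first claim and the positivity in (a).

Let $A^k=T^1\cup\dots\cup T^k$ and $A^0=\emptyset$. We show by induction that the members of each contract of $x^k$ either all lie in $A^k$, or all lie outside $A^k$ and in a single contract of $x$. This is clear for $k=0$. A contract of $x^k$ that comes from $z^k$ has all its members in $T^k$. Any other contract of $x^k$ has members that lie outside $T^k$ and in a single contract of $x^{k-1}$, so it inherits the property from that contract.
\end{proof}

\begin{lemma}\label{le:reach}
Let $r$ be a rent vector, let $\nu$ be settled, and let $y=x^r(\nu)$. Suppose $x\ne y$ and $\nu\imp\mu_x$. Then there is a move from $x$ such that
\begin{enumerate}
\item[(i)] it signs no contract outside $y$;
\item[(ii)] all movers strictly prefer $y$ to $x$; and
\item[(iii)] the resulting outcome $x'$ satisfies $\nu\imp\mu_{x'}$.
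\end{enumerate}
The moves can be chosen, as a function of $x$ and $y$, so that repeating them reaches $y$ in finitely many steps. In particular, $y\succ x$.
\end{lemma}

\begin{proof}
If $x\not\subseteq y$, pick a contract $c=(f,S,u)\in x\setminus y$. There are three cases in all.

\emph{Case 1: $x\not\subseteq y$ and $S\ne\nu(f)$.} Then $s_f(\nu(f))>s_f(S)$, so \eqref{eq:gap} gives $y_f>s_f(S)\ge x_f$. Let $f$ leave. Its team becomes empty, no other team changes, and $s_f(\nu(f))>0$. So (iii) holds.

\emph{Case 2: $x\not\subseteq y$ and $S=\nu(f)$.} Then $c$ and the contract of $f$ in $y$ are different divisions of the same surplus. Some member $i$ of $c$ therefore has $x_i<y_i$. Let $i$ leave. Firm $f$ is left with a team $S'\subsetneq S$, and no other team changes. For (iii), we need $s_f(S')<s_f(S)$. If $s_f(S')>s_f(S)$, replacing $\nu(f)$ by $S'$ would contradict that $\nu$ is settled. If $s_f(S')=s_f(S)$, then \eqref{eq:ties} would give $r(S')=r(S)$, which is impossible because $r$ is strictly positive.

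\emph{Case 3: $x\subsetneq y$.} Pick a contract in $y\setminus x$. Its members are unmatched in $x$, and it is positive. Let them sign it. The new outcome is still contained in $y$, so (iii) holds.

Properties (i) and (ii) hold in each case. Cases 1 and 2 strictly reduce the number of agents in contracts outside $y$. Once that number is zero, only Case 3 occurs, and each step adds a contract of $y$. Hence the sequence reaches $y$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}

\emph{Internal stability.} Let $x=x^r(\mu)$ and $y=x^r(\nu)$ be distinct outcomes in $V_r$, and suppose $y\succ x$. Take a firm $f$ with $\nu(f)\ne\mu(f)$. We claim that $s_f(\nu(f))>s_f(\mu(f))$.

If $\mu(f)=\emptyset$, the claim holds because nonempty teams have positive surplus. Otherwise the contract of $f$ in $x$ is not in $y$. By Lemma~\ref{le:break}, one of its members is better off in $y$. Each worker $w\in\mu(f)$ has $x_w=r_w\ge y_w$, so that member is the firm:
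\[
y_f=s_f(\nu(f))-r(\nu(f))>s_f(\mu(f))-r(\mu(f))=x_f .
\]
If the two surpluses were equal, \eqref{eq:ties} would give $y_f=x_f$. If $s_f(\nu(f))<s_f(\mu(f))$, then \eqref{eq:gap} would give $x_f>s_f(\nu(f))\ge y_f$. This proves the claim. Hence $\nu\imp\mu$ and $\nu\ne\mu$, which contradicts that $\mu$ is settled.

\emph{External stability.} Let $x\notin V_r$, and choose a settled $\nu\imp\mu_x$. Then $x^r(\nu)\in V_r$, and $x^r(\nu)\succ x$ by Lemma~\ref{le:reach}. \qed

\subsection{Proof of Proposition~\ref{pr:integer}}

Money is now indivisible, so there are finitely many outcomes. Call a contract \emph{standard} if it is positive and pays each of its workers exactly $1$. Let $\mathcal C$ be the set of outcomes in which every positive contract is standard. For an outcome $x$, let $Z(x)$ be the set of members of its non-positive contracts, and let $\Pi(x)=\sum_{f\in F}x_f$.

\begin{lemma}\label{le:acyclic}
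Let $x,y\in\mathcal C$, and fix a chain by which $y$ dominates $x$.
\begin{enumerate}
\item[(i)] No worker moves while she holds a positive contract of $x$. Such a contract stays in force until its firm $f$ moves, and if $f$ moves, then $y_f>x_f$.
\item[(ii)] Either $Z(y)\subsetneq Z(x)$, or $Z(y)=Z(x)$ and $\Pi(y)>\Pi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of movers.

(i) By Lemma~\ref{le:movers}, a worker $w\in A$ belongs to a positive contract of $y$. Since $y\in\mathcal C$, she has $y_w=1$. She therefore cannot move while she receives $1$, as she does in a positive contract of $x$. So the first move that touches such a contract involves its firm $f$, which at that time receives $x_f$.

(ii) Take a non-positive contract $c'$ of $y$, with firm $f$. By Lemma~\ref{le:movers}, its members lie outside $A$ and in a single contract $c$ of $x$. If $c$ were positive, then (i) and $f\notin A$ would give $c\in y$, and hence $c=c'$, a contradiction. Thus
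\[
Z(y)\subseteq Z(x)\setminus A .
\]
Suppose $Z(y)=Z(x)$. Then $A\cap Z(x)=\emptyset$, so every non-positive contract of $x$ stays in force. By (i), each firm outside $A$ keeps its contract or remains unmatched. Each firm $f\in A$ is unmatched in $x$ or has a positive contract in $x$, and in both cases $y_f>x_f$. Finally, $A$ contains a firm, because any mover belongs to a contract of $y$ whose members all lie in $A$. Hence $\Pi(y)>\Pi(x)$.
\end{proof}

List the outcomes of $\mathcal C$ in increasing order of $|Z(x)|$. Break ties in decreasing order of $\Pi(x)$, and any remaining ties arbitrarily. By Lemma~\ref{le:acyclic}(ii), an outcome on the list can be dominated only by earlier ones on the list. Go through the list, and put an outcome in $V$ if and only if no outcome already in $V$ dominates it. Then $V$ is internally stable and dominates every outcome in $\mathcal C\setminus V$.

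It remains to dominate an outcome $x\notin\mathcal C$. Let $R$ be the set of firms whose contracts in $x$ are positive but not standard. For each $f\in R$, lower the payoffs of its workers to $1$ and give the difference to $f$. This yields an outcome $\bar x\in\mathcal C$ with $\bar x_f>x_f$ for all $f\in R$.

If $\bar x\in V$, let $y=\bar x$ and $m=0$. Otherwise choose $y\in V$ and a chain $\bar x=\bar x^0,\dots,\bar x^m=y$ with moves $(T^k,z^k)$. Apply the same moves starting from $x$, and call the resulting outcomes $x=x^0,\dots,x^m$. Let $R^k=R\setminus(T^1\cup\dots\cup T^k)$. We claim that $x^k$ and $\bar x^k$ coincide, except that each firm in $R^k$ holds its contract from $x$ in the first and its contract from $\bar x$ in the second.

This is true for $k=0$. Suppose it is true for $k-1$, and let $f\in R^{k-1}$. By Lemma~\ref{le:acyclic}(i), applied to the chain from $\bar x$, none of the workers of $f$ is in $T^k$. If $f\notin T^k$, both versions of its contract stay in force. If $f\in T^k$, both disappear and leave no remnant. All other contracts are the same in the two outcomes, and the move treats them identically. This proves the claim.

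The same argument shows that every $i\in T^k$ has
\[
x^{k-1}_i\le\bar x^{k-1}_i<y_i .
\]
The outcome $x^m$ differs from $y$ only in the contracts of the firms in $R^m$. Treat these firms one at a time. First $f$ leaves, which it is willing to do because $y_f=\bar x_f>x_f$. Then $f$ and its former workers, who are now all unmatched, sign their positive contract from $y$. The sequence ends at $y$, and it is nonempty because $x\ne y$. Hence $y\succ x$. \qed

\subsection{Proof of Proposition~\ref{pr:max}}

Say that $y=x^r(\nu)\in V_r$ \emph{covers} an outcome $x$ if
\[
s_f(\nu(f))\ge s_f(S)\qquad\text{for all }f\in F\text{ and all }S\subseteq\mu_x(f).
\]
We use three facts.

\emph{Fact 1: every outcome $x$ is covered by some $y\in V_r$.} Let $\mu(f)$ maximize $s_f$ over the subsets of $\mu_x(f)$. If $\mu_x(f)\neq\emptyset$, this maximum is positive, so $\mu$ is an assignment. Any settled $\nu\imp\mu$ gives a covering outcome.

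\emph{Fact 2: if $y=x^r(\nu)$ covers $x$, then $\nu\imp\mu_x$. If also $x\in V_r$, then $y=x$.} We have $s_f(\nu(f))\ge s_f(\mu_x(f))$ for each $f$. If both sides are zero, both teams are empty. If they are equal and positive, the teams coincide because there are no ties. So $\nu\imp\mu_x$. The second claim follows because $\mu_x$ is then settled.

\emph{Fact 3: suppose $y=x^r(\nu)$ covers $x$, and a move $(T,z)$ turns $x$ into $x'$. If each contract of $z$ belongs to $y$ or uses only workers who are unmatched in $y$, then $y$ covers $x'$.} The team of a firm outside $T$ can only shrink, so consider $f\in T$. Every $S\subseteq\mu_{x'}(f)$ is disjoint from $\nu(g)$ for all $g\ne f$. If $s_f(S)>s_f(\nu(f))$, replacing $\nu(f)$ by $S$ would contradict that $\nu$ is settled.

We now attach to each history $h$ a target $\tau(h)\in V_r$ that covers the current outcome. At an initial history, choose one by Fact~1. After a move, keep the previous target if it covers the new outcome, and otherwise choose a new one by Fact~1. By Fact~2, the current outcome equals the target if and only if it lies in $V_r$. In that case the process stops. Otherwise it prescribes the move of Lemma~\ref{le:reach} toward the target, which is available by Fact~2.

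By Lemma~\ref{le:reach}(i) and Fact~3, prescribed moves never change the target. Lemma~\ref{le:reach} then shows that the process, continued from $h$, stops at $\tau(h)$ and that all movers gain strictly. This gives (i) and (ii) of Definition~\ref{df:max}.

For (iii), take any move $(T,z)$ at $h$, leading to $h'$. If $T$ contains a worker $w$ who is matched in $\tau(h)$, she receives $r_w$ there and at most $r_w$ in $\tau(h')$. If $T$ contains no such worker, Fact~3 gives $\tau(h')=\tau(h)$. In both cases some member of $T$ does not gain. \qed

\subsection{Proof of Proposition~\ref{pr:ineff}}

Let $V$ be a farsighted stable set, and suppose all its outcomes have the same assignment $\mu$. Since no outcome is stable, some team has positive surplus, so a nonempty outcome exists. The empty outcome dominates nothing. Hence $V$ contains a nonempty outcome, and so it does not contain the empty one. Some $y\in V$ therefore dominates the empty outcome. By Lemma~\ref{le:movers}, all contracts of $y$ are positive.

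Let $x\ne y$ have assignment $\mu$. Each contract in $x\setminus y$ divides the same surplus as the corresponding contract of $y$, so it has a member who is better off in $y$. Let one such member of each contract leave in turn. These contracts dissolve, and their members then sign the contracts of $y\setminus x$. Thus $y\succ x$, and internal stability gives $V=\{y\}$.

Since $y$ is not stable, there are $f$ and $S$ with $s_f(S)>y_f+\sum_{w\in S}y_w$. Choose a contract $c=(f,S,u)$ that gives each member more than $y$ does. The outcome $\{c\}$ is not in $V$, and by Lemma~\ref{le:break} it is not dominated by $y$. This contradicts external stability. \qed

\end{document}
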